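\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Pl}{P_{\mathrm{lin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Fisher-KPP invasions driven by a network of lines of nonlocal diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
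A straight line that carries a fractional diffusion of order $\alpha$, and exchanges individuals with a plane where a Fisher-KPP reaction takes place, is invaded up to the distance $e^{t/(1+2\alpha)}$, within an algebraic factor. We replace the line by an infinite network of curves. For every stationary network satisfying a moment condition, we prove that the mean population at time $t$ equals, up to a power of $t$, the mean population of the linearised model at the earlier time $t/(1+2\alpha)$. No mixing is assumed. We also prove that no network of logarithmically bounded density produces a larger population than a single line, again up to a power of $t$. For a Poisson network of lines we locate the front. It advances at half the exponential rate of the single line, with an explicit correction of order $t^{1/3}$ in the exponent.
\end{abstract}

\section{Introduction}
\subsection{Model and question}
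A \emph{network} is a finite or countable family of curves $\gamma_k:\R\to\R^2$, piecewise $C^1$ and parametrised by arclength. These curves, the roads, may cross or overlap. The plane is the field. The densities $v(t,X)$ in the field and $u_k(t,x)$ on the roads solve
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
\partial_tv-\Delta v&=&f(v)+\sum_k(\mu u_k-\nu v)\,\delta_{\gamma_k},&\quad t>0,\ X\in\R^2,\\[1mm]
\partial_tu_k+(-\partial_{xx})^\alpha u_k&=&-\mu u_k+\nu v(t,\gamma_k(x)),&\quad t>0,\ x\in\R.
\end{array}\right.
\end{equation}
Here $\mu,\nu>0$, $\alpha\in(0,1)$, and $h\,\delta_{\gamma_k}$ is the image of the measure $h(x)dx$ by $\gamma_k$. The function $f$ is of class $C^2$, with
$$f(0)=f(1)=0,\qquad f'(0)=1,\qquad 0<f(v)\le v\ \hbox{ on }(0,1).$$
We set once and for all
$$p=1+2\alpha,\qquad q=\frac1{1+2\alpha},\qquad Q_i=i+[0,1)^2\quad(i\in\Z^2).$$
At $t=0$ the square $Q_0$ is fully occupied and the rest is empty:
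\begin{equation}\label{datum}
v(0,X)=\un_{Q_0}(X),\qquad u_k(0,x)=\frac\nu\mu\un_{Q_0}(\gamma_k(x)).
\end{equation}
Let $\sigma(A)$ be the length of road in the set $A$, counted with multiplicity. We always assume that the local density of the network grows at most logarithmically:
\begin{equation}\label{dens}
D_i:=1+\sup_{X\in Q_i,\ 0<\rho\le1}\frac{\sigma(B(X,\rho))}{\rho}\le C\ln^C(3+|i|)\quad\hbox{for some }C.
\end{equation}
Solutions are defined in Section \ref{s3.1}. Since the invaded set may be very irregular, we measure the invasion by the total population
$$P(t)=\int_{\R^2}v(t,X)dX+\sum_k\int_\R u_k(t,x)dx,$$
a time-integrated version of the bulk burning rate of \cite{CKOR}. We call $\Pl(t)$ the same quantity for the linearised system, in which $f(v)$ is replaced by $v$. We ask how fast $P(t)$ grows, how this depends on the network, and what $\Pl$ says about it.

\subsection{Motivation, context, known results}
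The road-field model was introduced by Berestycki, Roquejoffre and Rossi \cite{BRR} in order to understand how transportation networks enhance biological invasions. They considered one straight road with a local diffusion. A fractional diffusion was put on the road by Berestycki, Coulon, Roquejoffre and Rossi \cite{BCRR}. Up to a change of constants, their system is \eqref{sys} for a single straight road and a density $v$ that is symmetric about it. They proved that the road is invaded up to the distance $e^{qt+o(t)}$. This is the rate found by Cabr\'e and Roquejoffre \cite{CR} for the fractional Fisher-KPP equation on the line.

Our starting point is the refinement due to Chalmin and Roquejoffre \cite{ChR}: on a single road, the level sets are at distance
\begin{equation}\label{chr}
t^{-3q/2+o(1)}e^{qt}.
\end{equation}
The linearised system predicts the same power of $t$. For the fractional Fisher-KPP equation it predicts a wrong one, by a result of Cabr\'e, Coulon and Roquejoffre \cite{CCR} which also covers periodic media.

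The upper bounds in \cite{BCRR,ChR} rest on a computation of the fundamental solution that is specific to a straight road. Other geometries have been considered when the diffusion on the roads is local. Let us mention Ducasse \cite{Duc} for conical fields, Faye, Roquejoffre and Zhao \cite{FRZ} for a chain of cities, and Bonnivard, Ducasse, Lemenant and Zilio \cite{BDLZ}, who give a weak formulation for compact rectifiable networks. With nonlocal diffusion, we are not aware of any propagation result for a network. A network brings two new effects. Individuals can combine long jumps in several directions, and one could expect this to increase the exponent $q$. Moreover, as nobody is born on the roads, the network makes the growth rate heterogeneous.

\subsection{Results and organisation of the paper}
Let $\lambda$ be the top of the $L^2$ spectrum of the linearised operator. We will see that $0<\lambda\le1$. Our first result is that combining jumps does not increase the exponent.

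\begin{thm}\label{t1}
For every network satisfying \eqref{dens} there is $C>0$ such that $P(t)\le t^Ce^{q\lambda t}$ for large $t$.
\end{thm}

So no such network does better than a single road, up to a power of $t$. Let now $D_i'$ be the distance from $i$ to the nearest road. We call a random network \emph{stationary} if its law is invariant under the translations of $\Z^2$, and we assume
\begin{equation}\label{mom}
\E\exp\big((D_0+D_0')^\eta\big)<+\infty\quad\hbox{for some }\eta>0.
\end{equation}
Then \eqref{dens} holds almost surely. The following theorem is the main result. It says that, at algebraic precision, the nonlinearity acts as a change of time.

\begin{thm}\label{t2}
For every stationary network satisfying \eqref{mom} there is $C>0$ such that, for large $t$,
\begin{equation}\label{main}
t^{-C}\,\E\Pl\Big(\frac t{1+2\alpha}\Big)\le\E P(t)\le t^C\,\E\Pl\Big(\frac t{1+2\alpha}\Big).
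\end{equation}
Moreover:
\begin{enumerate}
\item If $D_0$ is bounded and $\theta\in(0,1)$, then \eqref{main} also holds with $P(t)$ replaced by the area of $\{v(t,\cdot)\ge\theta\}$, for a constant $C$ depending on $\theta$.
\item If the network is deterministic, hence periodic, then $P(t)=t^{O(1)}e^{q\lambda t}$.
\item If the network is ergodic, then $\lambda$ is constant and $t^{-1}\ln P(t)\to q\lambda$ almost surely.
\end{enumerate}
\end{thm}

A standard model for a random road network (see \cite{Ken}) is the Poisson process of lines $\{X\cdot(\cos\varphi,\sin\varphi)=h\}$, with intensity $\tau\,d\varphi\,dh/\pi$ on $[0,\pi)\times\R$. The parameter $\tau$ is the mean length of road per unit area, and \eqref{mom} holds. Let $j_0$ be the first zero of the Bessel function $J_0$, and set
$$\Phi(t)=qt-3(\tau j_0)^{2/3}(qt)^{1/3}.$$

\begin{thm}\label{t3}
For the Poisson network the following holds as $t\to+\infty$.
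\begin{enumerate}
\item Almost surely, $\ln P(t)=\Phi(t)+O(t^{1/9}\ln t)$.
\item Let $R_\pm(t)=\exp\big(\frac12\Phi(t)\pm Ct^{1/9}\ln t\big)$, with $C$ large. The average of $v(t,\cdot)$ over $B(0,R_-(t))$ tends to $1$ in probability. Its average over $B(0,R_+(t))$ tends to $0$ almost surely.
\item For $\theta\in(0,1)$, almost surely, $\sup\{|i|:\ \int_{Q_i}v(t,X)dX\ge\theta\}=t^{O(1)}e^{qt}$.
\end{enumerate}
\end{thm}

Thus the scale \eqref{chr} is only reached by isolated colonies, and the front is roughly at its square root.

Section \ref{s2} explains the mechanism. Section \ref{s3} contains the estimates on the linearised problem, and Section \ref{s4} describes the exchanges between the roads and the field. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, where we also extend them to networks with junctions. Theorem \ref{t3} is proved in Section \ref{s6}.

\section{The mechanism behind Theorem \ref{t2}, discussion}\label{s2}
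This section is heuristic, and powers of $t$ are ignored. Follow an individual up to time $t$. Let $R$ be the length of its longest jump, and $\ell$, $\ell'$ those of its longest jumps before and after that one. Such a history has probability $(\ell R\ell')^{-2\alpha}$. The longest jump starts in a disc of radius $\ell$. This disc has area $\ell^2$, but only $\ell$ roads cross it. For each of them, the individual ends in a strip of length $R$ and width $\ell'$. So it is spread over at most $V=\ell R\ell'$ unit squares, with probability $V^{-2\alpha}$. This is what one jump of length $V$ achieves on one road.

A region where the population multiplies at the rate $\Lambda$ is filled at time $t$ if it initially receives the density $e^{-\Lambda t}$. Setting $V^{-p}=e^{-\Lambda t}$, we see that it can be filled from $e^{q\Lambda t}$ starting squares. By stationarity, counting the starting squares for one target is the same, on average, as counting the targets for one starting square. Hence $\E P(t)$ is close to $\E e^{q\Lambda t}$, while $\E\Pl(s)$ is close to $\E e^{\Lambda s}$.

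The main difficulty is that the rate $\Lambda$ is an $L^2$ notion, while the population is an $L^1$ one. The passage between the two costs a power of the volume, which is exponentially large here. Lemma \ref{boot} shows that only a power of $t$ is really lost.

In the Poisson network, a disc of radius $\rho$ is free of roads with probability $e^{-2\tau\rho}$, and offers the rate $1-j_0^2/\rho^2$. The maximum over $\rho$ of $qt(1-j_0^2/\rho^2)-2\tau\rho$ is $\Phi(t)$. This competition is classical for Brownian motion among obstacles \cite{Szn}. For Poisson lines, the area and the first eigenvalue of the large cells were studied by Goldman \cite{Gol}.

Unlike \eqref{chr}, our estimates do not identify the power of $t$, which should depend on the network. Also, the above count is specific to the plane.

\section{The linearised problem}\label{s3}
\subsection{Setting}\label{s3.1}
Let $\Gamma$ be the disjoint union of the roads, each of them a copy of $\R$. We equip $\R^2\sqcup\Gamma$ with the measure $m$ equal to $dX$ in the field and to $\frac\nu\mu dx$ on $\Gamma$. The unknown becomes $W=(v,w)$ with $w_k=\frac\mu\nu u_k$, so that $P(t)=\int W(t)dm$. A function $\psi$ on the plane is extended to $\Gamma$ by $\psi\circ\gamma_k$. In particular $\un_A$ and $m(A)$ take into account both the field and the roads in $A$. We write $\un_i=\un_{Q_i}$, and we call $a$ the function equal to $1$ in the field and to $0$ on $\Gamma$. The symbol $\|\cdot\|_r$ denotes the norm of functions and of operators in $L^r(m)$. An operator is \emph{positive} if it preserves nonnegative functions, and inequalities between operators are meant in this sense.

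The diffusions and the exchanges are given by the quadratic form
$$\cE(W)=\int_{\R^2}|\nabla v|^2+\frac\nu\mu\sum_k\int_\R|(-\partial_{xx})^{\alpha/2}w_k|^2+\nu\sum_k\int_\R(w_k-v\circ\gamma_k)^2,$$
defined on all $W\in L^2(m)$ for which it is finite. The last term makes sense by the trace inequality (see \cite{Maz}): if a measure gives a mass at most $D\rho$ to each disc of radius $\rho\le1$, the integral of $v^2$ against it is at most $CD\|v\|_{H^1}^2$. The form is densely defined, closed and Markovian. So it defines a symmetric semigroup $e^{sL}$ of positive contractions of every $L^r(m)$. A solution of \eqref{sys} is a mild solution of $\partial_tW=LW+af(W)$ with values in $[0,1]$. Existence, uniqueness and the comparison principle follow from the usual monotone iteration. Set
$$H=L+a,\qquad S(s)=e^{sH},\qquad K=S(1),\qquad K_A=\un_AK\un_A,\qquad K_A^0=\un_A.$$
Then $W(s)\le S(s)W(0)$, $\|S(s)\|_r\le e^s$ and $\|K\|_2=e^\lambda$. In particular $P(t+s)\le e^sP(t)$, and the same holds for $\Pl$.

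Splitting the Fourier transform of each component, we get
$$\|W\|_2^2\le s\cE(W)+C(s^{-1}+s^{-1/2\alpha})\|W\|_1^2\quad\hbox{for all }s>0.$$
By Nash's argument \cite[Theorem 2.1]{CKS} and interpolation, we have, uniformly over all networks,
\begin{equation}\label{ultra}
\|e^{sL}\|_{L^1\to L^\infty}\le C_s\quad(s>0),\qquad\|K\|_{L^{r'}\to L^r}\le C\quad(1\le r'\le r\le\infty).
\end{equation}
Let $B$ be a disc or a square of size $\ell\ge1$. A \emph{cutoff} for $B$ is a $C/\ell$-Lipschitz function $\chi$ with values in $[0,1]$, supported in $B$ and equal to $1$ on $\frac12B$. Its exchange term vanishes, so that
\begin{equation}\label{cut}
\cE(\chi)\le C+C\ell^{-2\alpha}\sigma(B).
\end{equation}
By \eqref{dens}, $\la H\chi,\chi\ra>0$ for a large disc centred at $0$. Hence $\lambda>0$.

\subsection{Removing the long jumps}
Let $c_\alpha|x|^{-p}$ be the jump kernel of the fractional Laplacian. For $1\le\ell<\ell'\le\infty$, let $J_{\ell,\ell'}$ be the convolution along each road with $c_\alpha|x|^{-p}\un_{\{\ell<|x|\le\ell'\}}$. Its norm in any $L^r$ is at most $C\ell^{-2\alpha}$. Let $S_\ell(s)$ be the semigroup generated by $H-J_{\ell,\infty}$, in which an individual is killed when it makes a jump longer than $\ell$. It is positive and symmetric, and
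\begin{equation}\label{duh}
S_{\ell'}(s)-S_\ell(s)=\int_0^sS_\ell(s-s')J_{\ell,\ell'}S_{\ell'}(s')ds'\ge0,\qquad S_\infty=S.
\end{equation}
We apply the method of Davies \cite{Dav}. Let $\psi$ be a bounded $1/\ell$-Lipschitz function on the plane. Conjugation by $e^\psi$ leaves the exchange term unchanged. It lowers the field term by $\int|\nabla\psi|^2v^2$, and the road term by at most $C\|W\|_2^2\int_{-\ell}^\ell(\cosh(x/\ell)-1)|x|^{-p}dx$. So $\|e^\psi S_\ell(s)e^{-\psi}\|_2\le e^{Cs}$. Therefore, if $T$ is a product of indicator functions and of operators $S_\ell(s_n)$ with $\sum s_n\le s$, then
\begin{equation}\label{gaf}
\|\un_AT\un_{A'}\|_2\le e^{Cs-\mathrm{dist}(A,A')/\ell}.
\end{equation}

In Sections \ref{s3} to \ref{s5}, $t$ is from now on a large integer. Tile the plane by squares of side $t^3\ell$. For $T$ as above, with $s\le t$, let $[T]$ be the sum of the $\un_BT\un_{B'}$ over the pairs of tiles that are equal or touch. Then $0\le[T]\le T$, and $[T]$ moves mass by at most $3t^3\ell$. Summing \eqref{gaf} over the relative positions of $B$ and $B'$, then interpolating with the bound $e^t$ in $L^1$, we obtain
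\begin{equation}\label{trunc}
\|T-[T]\|_2\le e^{-t^3/2},\qquad\|T-[T]\|_r\le1\quad\hbox{for }r_t:=1+\tfrac1t\le r\le2.
\end{equation}

In the rest of this section we assume, for a fixed $\kappa\ge1$, that
\begin{equation}\label{reg}
D_i\le\big(t+\ln(1+|i|)\big)^\kappa\quad\hbox{for all }i\in\Z^2.
\end{equation}
The constants, and the meaning of ``$t$ large'', depend on the network only through $\kappa$. Set $N=\lceil e^{t/\alpha}\rceil$ and $\Omega=[-N,N)^2$. We have $1\le m(Q_i)\le t^C$ for $|i|\le e^{t^2}$, and $m(\Omega)\le e^{Ct}$.

\begin{lm}\label{tail}
Let $g\ge0$ be supported in $A\subset\Omega$, and let $s\le t$, $1\le\ell\le N$. The mass of $S(s)g$ at distance at least $t^3\ell$ from $A$ is at most $Cse^s\ell^{-2\alpha}\|g\|_1+e^{-t^2}\|g\|_2$. Moreover
\begin{equation}\label{exit}
\|(K^n-K_\Omega^n)\un_i\|_1\le1\quad\hbox{for }n\le t,\ |i|\le N/2.
\end{equation}
\end{lm}
\pf The first term bounds $\|(S(s)-S_\ell(s))g\|_1$, by \eqref{duh}. For $h\ge1$, the points whose distance to $A$ is between $ht^3\ell$ and $(h+1)t^3\ell$ have a measure at most $h^Ce^{Ct}$. By \eqref{gaf} and the Cauchy-Schwarz inequality, $S_\ell(s)g$ gives them a mass at most $h^Ce^{Ct-ht^3}\|g\|_2$. We then sum over $h$. For \eqref{exit}, write $(K^n-K^n_\Omega)\un_i\le\sum_{s=1}^nK^{n-s}\un_{\Omega^c}K^s\un_i$ and take $\ell=N/4t^3$. \fin

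Until the end of Section \ref{s3.3}, $A\subset\Omega$ is a union of squares $Q_i$ and $\Lambda\ge0$ is such that
\begin{equation}\label{hypA}
\|K_A\|_2\le e^\Lambda.
\end{equation}
We set $T_\ell(n)=(\un_AS_\ell(1)\un_A)^n$, with $T_\ell(0)=\un_A$. The next proof moves the Lebesgue exponent by small steps. This idea is used for the stability of localised matrices, see \cite{Tes,SS}.

\begin{lm}\label{boot}
For $0\le n\le t$ we have $\|K_A^n\|_{r_t}\le t^Ce^{\Lambda n}$.
\end{lm}
\pf We may assume that $A$ is not empty. Let $M_r=\max_{0\le n\le t}e^{-\Lambda n}\|K_A^n\|_r\ge1$, so that $M_2=1$. Take $r_t\le r'<r\le2$ with $1/r'-1/r\le\alpha/2$. For $n\ge1$, \eqref{ultra} gives
$$\|T_\ell(n)\|_{L^{r'}\to L^r}\le C\|K_A^{n-1}\|_r\le CM_re^{\Lambda n}.$$
A tile $B$ satisfies $m(B\cap\Omega)\le t^C\ell^2$. H\"older's inequality on each tile, together with \eqref{trunc}, yields
$$\|T_\ell(n)\|_{r'}\le M'e^{\Lambda n}\quad(0\le n\le t),\qquad M'=t^C\ell^\alpha M_r,$$
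with $C$ independent of $\ell$. Now
$$K_A^n=T_\ell(n)+\sum_{s=0}^{n-1}T_\ell(n-1-s)\big(K-S_\ell(1)\big)K_A^s,$$
whence $M_{r'}\le M'+Ct\ell^{-2\alpha}M'M_{r'}$. The coefficient of $M_{r'}$ on the right is at most $t^C\ell^{-\alpha}M_r$, which equals $1/2$ if we choose $\ell^\alpha=2t^CM_r$. So $M_{r'}\le t^{C}M_r^2$. We go from $2$ to $r_t$ in at most $\lceil1/\alpha\rceil$ steps. \fin

\subsection{The three longest scales}\label{s3.3}
We will use twice the following remark.
\begin{equation}\label{cover}
\begin{array}{c}\hbox{The road points lying in $B(X,\rho)$ can be covered by}\\ \hbox{at most $\sigma(B(X,2\rho))/\rho$ arcs of length $2\rho$.}\end{array}
\end{equation}
Indeed, take a maximal family of such points, any two of which are either on different roads, or at distance more than $\rho$ along their road. The arcs of length $\rho$ centred at these points are disjoint in $\Gamma$ and lie in $B(X,2\rho)$. The arcs of length $2\rho$ form the required cover.

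\begin{lm}\label{dec}
For $0\le n\le t$ we have $K_A^n=\sum_\omega T_\omega+\cR$, where all the operators are positive, the sum has at most $t^C$ terms, and $\|\cR\|_2\le e^{-ct^{3/2}}$. For each $\omega$ there is $V_\omega\ge1$ such that
\begin{enumerate}
\item $\|T_\omega\|_{r_t}\le t^Ce^{\Lambda n}V_\omega^{-2\alpha}$;
\item for every $i$, the function $T_\omega\un_i$ vanishes outside $t^CV_\omega$ squares $Q_j$.
\end{enumerate}
\end{lm}
\pf For real $s\in[0,t]$ set $T_\ell(s)=S_\ell(s-\lfloor s\rfloor)T_\ell(\lfloor s\rfloor)$. In this proof $\ell$, $\ell'$ and $R$ are powers of $2$. Let $Y_1=T_1$, and $Y_\ell=T_\ell-T_{\ell/2}$ for $\ell\ge2$. Applying \eqref{duh} in each unit time interval, we find
\begin{equation}\label{big}
Y_R(n)=\int_0^nT_{R/2}(n-s)^*J_{R/2,R}\,T_R(s)ds\qquad(R\ge2).
\end{equation}
By Lemma \ref{boot}, $T_\ell(s)$ and its adjoint have norms at most $t^Ce^{\Lambda s}$ in $L^{r_t}$. Then \eqref{big}, and \eqref{duh} for the last fraction of a time unit, give
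\begin{equation}\label{Y}
\|Y_\ell(s)\|_{r_t}+\|Y_\ell(s)^*\|_{r_t}\le t^Ce^{\Lambda s}\ell^{-2\alpha}.
\end{equation}
Define $[Y_\ell]$ with the tiles of side $t^3\ell$. Since $0\le Y_\ell-[Y_\ell]\le T_\ell-[T_\ell]$, the bounds \eqref{trunc} apply to it.

Let $R_*=2^{\lfloor t^{3/2}\rfloor}$. We have $\|K_A^n-T_{R_*}(n)\|_2\le Cte^tR_*^{-2\alpha}$ and $T_{R_*}=\sum_{R\le R_*}Y_R$. Expand $T_R$ and $T_{R/2}$ in the same way in \eqref{big}. Up to a remainder $\cR$ as stated, $K_A^n$ is then the sum of $[Y_1(n)]$, for which we take $V=1$, and of the operators
$$T_\omega=\int_0^n[Y_{\ell'}(n-s)]^*J_{R/2,R}[Y_\ell(s)]ds,\qquad\omega=(\ell,R,\ell'),\quad\max(\ell,2\ell')\le R\le R_*,$$
for which we take $V_\omega=\ell R\ell'$. Property 1 follows from \eqref{Y}.

For Property 2, let $Q_i\subset\Omega$, $\rho=4t^3\ell$ and $\rho'=4t^3\ell'$. For all $s$, the function $[Y_\ell(s)]\un_i$ is supported in $B(i,\rho)$. By \eqref{reg} and \eqref{cover}, the roads in this disc are covered by $t^C\ell$ arcs of length $2\rho$. After $J_{R/2,R}$ is applied, the support lies in $t^C\ell$ arcs of length $2\rho+2R$. Finally, the $\rho'$-neighbourhood of such an arc meets at most $C(\rho+R+\rho')\rho'\le t^CR\ell'$ unit squares. \fin

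\begin{lm}\label{frac}
Let $\vartheta\in[q,1]$, $0\le n,n'\le t$ and $Q_l\subset A$. Then
$$\sum_{i,j}\la K_A^{n'}\un_lK_A^n\un_i,\un_j\ra^\vartheta\le t^Ce^{\vartheta\Lambda(n+n')}.$$
\end{lm}
\pf Decompose $K_A^{n'}$ by Lemma \ref{dec}, and $K_A^n=(K_A^n)^*$ by the adjoint decomposition. As $z\mapsto z^\vartheta$ is subadditive, each product may be treated separately. There are at most $e^{Ct}$ pairs $(i,j)$ in $\Omega$, so the products containing a remainder contribute at most $1$. The other ones have the entries
$$b_{ij}=\int_{Q_l}(T_\omega^*\un_i)(T_{\omega'}^*\un_j)dm.$$
Set $V=V_\omega V_{\omega'}$. If $b_{ij}\ne0$, then $T_\omega\un_l$ charges $Q_i$ and $T_{\omega'}\un_l$ charges $Q_j$. So at most $t^CV$ entries are nonzero. The conjugate exponent of $r_t$ is $t+1$, and $\|\un_\Omega\|_{t+1}\le C$. Hence
$$\sum_{i,j}b_{ij}\le m(Q_l)\,\|T_\omega^*\un_\Omega\|_{t+1}\|T_{\omega'}^*\un_\Omega\|_{t+1}\le t^Ce^{\Lambda(n+n')}V^{-2\alpha}.$$
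By H\"older's inequality, $\sum b_{ij}^\vartheta\le t^Ce^{\vartheta\Lambda(n+n')}V^{1-\vartheta-2\alpha\vartheta}$. The exponent of $V$ is nonpositive exactly when $\vartheta\ge q$. \fin

\subsection{Local growth rates}
We now localise in boxes, as is done for the parabolic Anderson model \cite{GK}. Fix an integer $b$ with $2\alpha(b-4)\ge6\kappa+1$, and set
\begin{equation}\label{loc}
\Sigma_i=i+[-t^b,t^b)^2,\qquad\lambda_i=\ln\|K_{\Sigma_i}\|_2\le1.
\end{equation}

\begin{lm}\label{ims}
Let $\Lambda\ge0$ and let $A$ be any union of squares $Q_i$ such that $\lambda_i\le\Lambda$. Then $\|K_A\|_2\le e^{\Lambda+C/t}$.
\end{lm}
\pf Take $\ell=t^{b-4}$ and $T=[S_\ell(1)]$. Then $0\le T\le K$, $\|K-T\|_2\le C/t$, and $T$ moves mass by at most $3t^{b-1}$. Tile the plane by squares $B$ of side $t^b$, with a uniformly distributed integer shift. Two unit squares at distance at most $3t^{b-1}$ fall in the same $B$ with probability at least $1-C/t$. If $B$ meets $A$, it lies in some $\Sigma_i$ with $\lambda_i\le\Lambda$. For $g\ge0$ supported in $A$, the number $(1-C/t)\la Tg,g\ra$ is thus at most the average of $\sum_B\la K_Bg,g\ra$, which is at most $e^\Lambda\|g\|_2^2$. This suffices, since $K_A$ is symmetric and positive. \fin

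\begin{thm}\label{tlin}
Assume \eqref{reg}. For $\vartheta\in[q,1]$ and $n\le t$,
$$\sum_{i,j}\la K_\Omega^n\un_i,\un_j\ra^\vartheta\le t^C\sum_{l\in\Omega\cap\Z^2}e^{\vartheta n\lambda_l^+}.$$
\end{thm}
\pf For $h=0,\dots,t$, let $A_h$ be the union of the $Q_l\subset\Omega$ with $\lambda_l\le h/t$. Set $A_{-1}=\emptyset$, and note that $A_t=\Omega$. So $K_\Omega^n$ is the sum over $h$ of the operators
$$K_{A_h}^n-K_{A_{h-1}}^n\le\sum_{s=0}^n\ \sum_{Q_l\subset A_h\setminus A_{h-1}}K_{A_h}^{n-s}\un_lK_{A_h}^s.$$
By Lemma \ref{ims}, Lemma \ref{frac} applies to each term with $\Lambda=(h+C)/t$. For the squares $Q_l$ that occur, $\Lambda\le\lambda_l^++(C+1)/t$. \fin

\section{Communications between the roads and the field}\label{s4}
Let $G_s$ be the fractional heat kernel on $\R$. Recall that $G_1(x)\ge c(1+|x|)^{-p}$. If $(v,w)=e^{sL}W(0)$, the equation on the roads reads
\begin{equation}\label{road}
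w_k(s)=e^{-\mu s}G_s*w_k(0)+\mu\int_0^se^{-\mu(s-s')}G_{s-s'}*\big(v(s')\circ\gamma_k\big)ds'.
\end{equation}
A solution of \eqref{sys} satisfies $W(s+s')\ge e^{s'L}W(s)$. In particular,
\begin{equation}\label{jump}
w_k(s+1,x)\ge c\int_\R\frac{w_k(s,x')}{(1+|x-x'|)^p}dx'.
\end{equation}
The first lemma extends to networks the two exchange lemmas of \cite[Section 4]{ChR}.

\begin{lm}\label{har}
Let $B$ be a disc of radius $\rho\ge1$. Assume that $\sigma(B(X,\rho')\cap3B)\le D\rho'$ for all $X$ and all $\rho'\le1$. Then every solution satisfies
$$W(s+1)\ge c(\rho,D)\int_BW(s)dm\quad\hbox{on $B$, in the field and on the roads.}$$
\end{lm}
\pf The kernel of $e^{s(\Delta-\nu\sigma)}$ is bounded below on $2B\times2B$ for $s\in[1/4,1]$. To see this, restrict the Feynman-Kac formula to the Brownian bridges that stay in $3B$, and use Jensen's inequality. If $g_s$ is the Gaussian kernel, the mean of the additive functional of $\sigma$ over these bridges is at most
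$$C\int_0^s\!\!\int_{3B}g_{s'}(X-Y)g_{s-s'}(Y-X')d\sigma(Y)ds'\le C\int_0^1\frac{ds'}{\sqrt{s'}}.$$
Now let $(v,w)=e^{sL}(\un_BW(0))$, and let $M=\int_BW(0)dm$. By \eqref{road}, a fixed fraction of the initial road mass stays on the roads in $2B$ during $[0,1/4]$. Duhamel's formula for $\partial_tv-\Delta v+\nu\sigma v=\nu\sum w_k\delta_{\gamma_k}$ then gives $v\ge cM$ on $[1/2,1]\times2B$. Each road point of $B$ is the centre of a unit arc contained in $2B$. So \eqref{road} gives $w(1)\ge cM$ on $B$. \fin

Next we bound the local growth rate by means of a problem set in the field alone.

\begin{lm}\label{spec}
Let $\nu_*=\nu/(1+2\mu)$ and $0<\beta\le1/2$. Assume that
\begin{equation}\label{poin}
\int_{\R^2}|\nabla v|^2+\nu_*\int v^2d\sigma+\int_{\R^2\setminus2\Sigma_0}v^2\ge\beta\int_{\R^2}v^2\quad\hbox{for all }v\in H^1(\R^2).
\end{equation}
Then $\lambda_0\le1-\beta+Ct^{-6\kappa-1}$.
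\end{lm}
\pf Let $H'=L+a\un_{2\Sigma_0}$. We have
$$\la(1-H')W,W\ra=\cE(W)+\int_\Gamma w^2dm+\int_{\R^2\setminus2\Sigma_0}v^2,\qquad\nu(w-v)^2+\frac\nu{2\mu}w^2\ge\nu_*v^2.$$
So \eqref{poin} implies $\|e^{H'}\|_2\le e^{1-\beta}$. By Duhamel's formula, and then by \eqref{duh} and \eqref{gaf} with $\ell=t^{b-3}$,
$$\|(K-e^{H'})\un_{\Sigma_0}\|_2\le C\sup_{s\le1}\|\un_{(2\Sigma_0)^c}S(s)\un_{\Sigma_0}\|_2\le C\ell^{-2\alpha}+Ce^{-t^3}.$$
The choice of $b$ gives the result. \fin

Let $\Sigma$ be a square with $\|K_\Sigma\|_2=e^\Lambda\ge1$. By \eqref{ultra}, $K_\Sigma$ is compact. It has an eigenfunction $\phi_\Sigma\ge0$ for the eigenvalue $e^\Lambda$, which is simple by the positivity obtained in the proof of Lemma \ref{har}. We normalise it in $L^2$. Using \eqref{ultra} and $\|\phi\|_2^2\le\|\phi\|_1\|\phi\|_\infty$, we get
\begin{equation}\label{phi}
\|\phi_\Sigma\|_2=1,\qquad\|\phi_\Sigma\|_\infty\le C,\qquad\|\phi_\Sigma\|_1\ge c.
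\end{equation}
This eigenfunction prefers to stay away from the roads. We need to know that it can nevertheless be fed by them.

\begin{lm}\label{over}
Assume that $D_i+D_i'\le(t+\ln(1+|i|))^\kappa$ for all $i$, and that $\lambda_0\ge0$. Then there is a unit arc $I$, within distance $t^C$ of the origin, such that $\int_IK\phi_{\Sigma_0}dm\ge t^{-C}$.
\end{lm}
\pf We first bound $\lambda_0$ away from $1$. Let $D=(2t)^\kappa$. Tile $2\Sigma_0$ by squares of side $D$, and enlarge each of them $20$ times. An enlarged square $B$ contains a unit arc $I$, away from its boundary. Let $\bar v$ be the mean of $v$ on $B$. The trace and Poincar\'e inequalities give $\int_I(v-\bar v)^2\le CD^3\int_B|\nabla v|^2$, hence
$$\int_Bv^2\le CD^5\Big(\int_Iv^2+\int_B|\nabla v|^2\Big).$$
Summing over $B$, we obtain \eqref{poin} with $\beta=t^{-6\kappa}$. So $\lambda_0\le1-\beta/2$.

Write $\phi=\phi_{\Sigma_0}$ and $(v,w)(s)=e^{-s}S(s)\phi$. This pair solves the system with no reaction in the field and with death rate $1$ on the roads. Let $F=\nu\int_0^1\!\int v(s)d\sigma ds$ be the mass that enters the roads. Formula \eqref{road}, with $\mu+1$ in the exponentials, gives
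\begin{equation}\label{in}
\int_\Gamma K\phi\,dm\ge e^{-\mu}\Big(\int_\Gamma\phi\,dm+F\Big).
\end{equation}
Let $\zeta$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Sigma_0$, with maximum $1$, extended by $0$. Its eigenvalue is at most $\beta/4$, so $e^\Delta\zeta\ge e^{-\beta/4}\zeta$. Test the inequality $\partial_sv-\Delta v\ge-\nu\sigma v$ against $e^{(1-s)\Delta}\zeta$. Since $v(1)=e^{\lambda_0-1}\phi$ on $\Sigma_0$, we find
$$F\ge\big(e^{-\beta/4}-e^{\lambda_0-1}\big)\int\phi\zeta\,dX\ge c\beta\int\phi\zeta\,dX.$$
The subset of $\Sigma_0$ where $\zeta\le t^{-6b}$ has area at most $Ct^{-b}$. By \eqref{phi}, either $\int_\Gamma\phi\,dm\ge c$ or $\int\phi\zeta\,dX\ge ct^{-6b}$. In both cases \eqref{in} yields $\int_\Gamma K\phi\,dm\ge t^{-C}$.

By Lemma \ref{tail}, with $s=1$ and $\ell$ a large power of $t$, half of this mass lies within distance $t^C$ of the origin. The roads in that region are covered by $t^C$ unit arcs, and one of them is suitable. \fin

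The last lemma describes the growth of a very small seed. It plays the part of the study of transients in \cite[Section 3]{ChR}. For an arc $I$, the function $\un_I$ is supported on its road only.

\begin{lm}\label{seed}
Let $\Sigma$ be a square with $\|K_\Sigma\|_2=e^\Lambda\ge1$, and let $I$ be a unit arc. If a solution satisfies $W(0)\ge t^{-1}e^{-\Lambda t}\un_I$, then
$$\int_\Sigma W(t)dm\ge\frac ct\int_IK\phi_\Sigma\,dm.$$
\end{lm}
\pf Let $g_0=t^{-1}e^{-\Lambda t}\un_I$ and $g_{n+1}=\un_\Sigma Kg_n$. For $n\le t$ we have $\|g_n\|_2\le C/t$, hence $\|g_n\|_\infty\le C/t$ by \eqref{ultra}. A solution that starts from $g\le C/t$ stays below $eC/t$ for one time unit. As $f(v)\ge v-Cv^2$, it is above $e^{-C/t}Kg$ at time $1$. By induction, $W(t)\ge cg_t$. Finally $\la g_t,\phi_\Sigma\ra=t^{-1}e^{-\Lambda}\la\un_I,K\phi_\Sigma\ra$, and $\phi_\Sigma\le C\un_\Sigma$. \fin

\section{Bounds for the full model}\label{s5}
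Let $W^{(i)}$ be the solution starting from $\un_i$, and $P^{(i)}$ its population. We have $W^{(i)}(t)\le\min(1,K^t\un_i)$. Under \eqref{reg}, and for $|i|\le N/2$, \eqref{exit} thus gives
\begin{equation}\label{sat}
P^{(i)}(t)\le1+\sum_j\min\big(m(Q_j),\la K_\Omega^t\un_i,\un_j\ra\big)\le1+t^C\sum_j\la K_\Omega^t\un_i,\un_j\ra^q.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
By \eqref{dens}, there is $\kappa$ such that \eqref{reg} holds for all large $t$. Apply Lemma \ref{frac} with $A=\Omega$, $\Lambda=\lambda$, $\vartheta=q$, $l=0$, $n=0$ and $n'=t$. Together with \eqref{sat}, this proves the theorem at integer times. The other times follow from $P(t+s)\le e^sP(t)$. \fin

\subsection{Proof of Theorem \ref{t2}}
We may assume $\eta\le1$. Let $\kappa=2/\eta$, and let $\cG$ be the event that $D_i+D_i'\le(t+\ln(1+|i|))^\kappa$ for all $i$. By \eqref{mom}, $\PP(\cG^c)\le Ce^{-t^2}$. With $\lambda_0$ defined by \eqref{loc}, set
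$$Z(s)=\E e^{s\lambda_0^+},\qquad Z_*(s)=\E\big[e^{s\lambda_0};\ \cG\cap\{\lambda_0\ge0\}\big],\qquad0\le s\le t.$$
Let $\chi$ be a cutoff for $\Sigma_0$. By \eqref{cut} and Markov's inequality, $\la H\chi,\chi\ra\ge0$ with probability at least $1/2$. In that case $\la K\chi,\chi\ra\ge\|\chi\|_2^2$ by the spectral theorem, so $\lambda_0\ge0$. Hence $Z_*\ge1/4$, and
\begin{equation}\label{ZZ}
Z(s)\le1+Z_*(s)+Ce^{t-t^2}\le CZ_*(s).
\end{equation}

\noindent{\bf 1. Upper bounds.} On $\cG$, sum \eqref{sat} over $|i|\le N/2$ and use Theorem \ref{tlin} with $\vartheta=q$. On $\cG^c$, use $P^{(i)}(t)\le e^tm(Q_i)$ and the Cauchy-Schwarz inequality. Take expectations and divide by $N^2$. By stationarity,
\begin{equation}\label{up}
\E P(t)\le t^CZ(qt).
\end{equation}
The same argument with $\vartheta=1$ gives $\E\Pl(n)\le t^CZ(n)$ for $n\le t$.

\medskip\noindent{\bf 2. Lower bounds.} If $\lambda_0\ge0$, the spectral theorem and \eqref{phi} give
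$$\la K^n\un_{\Sigma_0},\un_{\Sigma_0}\ra\ge\la K_{\Sigma_0}^n\un_{\Sigma_0},\un_{\Sigma_0}\ra\ge ce^{n\lambda_0}.$$
The expectation of the left side is at most $4t^{2b}\E\Pl(n)$. With Step 1 and \eqref{ZZ}, this proves
\begin{equation}\label{linZ}
t^{-C}Z(s)\le\E\Pl(s)\le t^CZ(s),
\end{equation}
first for integers $s\le t$, then for all $s\in[0,t]$.

Turn to the nonlinear problem, on the event $\cG\cap\{\lambda_0\ge0\}$. Let $I$ be the arc of Lemma \ref{over}. Extend it along its road to an arc of length $R=e^{q\lambda_0t}$. This longer arc meets at most $CR$ unit squares, and each of them contains a length at most $t^C$ of it. So at least $t^{-C}R$ squares $Q_i$ contain a length at least $c$ of it. For each of these, \eqref{jump} gives $W^{(i)}(1)\ge cR^{-p}=ce^{-\lambda_0t}$ on $I$. By Lemmas \ref{over} and \ref{seed},
\begin{equation}\label{col}
\int_{\Sigma_0}W^{(i)}(t+1)dm\ge t^{-C}\quad\hbox{for at least $t^{-C}e^{q\lambda_0t}$ indices $i$.}
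\end{equation}
By stationarity, $\E\int_{Q_j}W^{(i)}dm=\E\int_{Q_{j-i}}W^{(0)}dm$. Therefore
$$4t^{2b}\,\E P(t+1)=\E\sum_i\int_{\Sigma_0}W^{(i)}(t+1)dm\ge t^{-C}Z_*(qt).$$
So $\E P(t)\ge t^{-C}Z(qt)$. With \eqref{up} and \eqref{linZ}, this is \eqref{main} at integer times.

We have $Z(s)\le Z(s')\le e^{s'-s}Z(s)$ for $s\le s'$. By \eqref{linZ}, a time shift of order $\ln t$ thus changes $\E\Pl(qt)$ by at most a power of $t$. This and $P(t+s)\le e^sP(t)$ extend \eqref{main} to all large times.

\medskip\noindent{\bf 3. Level sets.} The area of $\{v\ge\theta\}$ is at most $P/\theta$, so only the lower bound needs a proof. Fix $\theta'\in(\theta,1)$, and $\beta\in(0,1]$ such that $f(v)\ge\beta v$ on $[0,\theta']$. The $D_i$ being bounded, \eqref{cut} provides a radius with the following property: in every disc $B$ of this radius, the principal Dirichlet eigenvalue $\lambda_B$ of $L+\beta a$ is at least $c>0$. Let $\psi\ge0$ be an eigenfunction with supremum $1$. Then $\min(\e e^{\lambda_Bs},\theta')\psi$ is a subsolution for every $\e>0$.

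For $\delta\in(0,1)$, the inequality $\psi\le e^se^{sL}\psi$ with $s=\delta/2$, and \eqref{ultra}, give
$$1\le e^{\delta/2}\big(1-\delta+C_\delta\,m\{\psi>1-\delta\}\big).$$
So $m\{\psi>1-\delta\}\ge c_\delta$. The equation on the roads shows that $\psi\le\mu/(\mu+\lambda_B)$ on $\Gamma$. For a small $\delta$, the set $\{\psi>1-\delta\}$ thus lies in the field, and $\theta'\psi\ge\theta$ on it.

For an index $i$ as in \eqref{col}, Lemma \ref{har} gives $W^{(i)}(t+2)\ge t^{-C}$ on such a disc $B\subset2\Sigma_0$. Hence $\{v^{(i)}\ge\theta\}\cap2\Sigma_0$ has area at least $c$ at all times after $t+C\ln t$. We sum over $i$ and conclude as in Step 2.

\medskip\noindent{\bf 4. Periodic networks.} All the $\lambda_i$ are equal. Lemma \ref{ims} with $A=\R^2$ gives $\lambda_0^+\le\lambda\le\lambda_0^++C/t$. So $Z(qt)$ is comparable to $e^{q\lambda t}$.

\medskip\noindent{\bf 5. Ergodic networks.} The number $\lambda$ is invariant under translations, hence constant. The upper bound is Theorem \ref{t1}. Fix $\Lambda\in(0,\lambda)$. Given $\ell$ and $\delta$, call a road point $z$ \emph{good} if it lies in a square $\Sigma$ of side $\ell$, with integer vertices, such that $\|K_\Sigma\|_2\ge e^\Lambda$ and $\int_IK\phi_\Sigma\,dm\ge\delta$, where $I$ is the unit arc centred at $z$. We know that $\|K_\Sigma\|_2\to e^\lambda$ as $\Sigma$ grows, and that $K\phi_\Sigma>0$. So we can choose $\ell$ and $\delta$ in such a way that the good points have positive length with positive probability.

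Let $\Gamma_R$ be the set of good points $z$ such that the arc of length $4R$ centred at $z$ contains a length less than $R/\ln^2R$ of good points. Any arc of length $2R$ contains a length at most $R/\ln^2R$ of $\Gamma_R$. By \eqref{cover}, the length of $\Gamma_R$ in $B(0,R)$ is at most $\sigma(B(0,2R))/\ln^2R$. So its mean length in a unit square is at most $C/\ln^2R$, which is summable over the powers of $2$. With positive probability, there is thus a good point $z$ that belongs to finitely many of the $\Gamma_{2^n}$. By ergodicity, this happens almost surely.

Let $R$ be the power of $2$ closest to $e^{q\Lambda t}$. By Lemma \ref{har} and \eqref{jump}, $W(2)\ge ce^{-\Lambda t}$ on the arc of length $4R+1$ centred at $z$, with a random $c>0$. The good points of the arc of length $4R$ meet at least $t^{-C}R$ unit squares. By Lemma \ref{seed}, each of them has a mass at least $c\delta/t$ within distance $2\ell$ at time $t+2$. So $P(t+2)\ge t^{-C}e^{q\Lambda t}$ for large $t$. It remains to let $\Lambda\to\lambda$. \fin

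\subsection{Networks with junctions}
In \eqref{sys}, an individual can change roads only by passing through the field. If it is allowed to turn during a jump, the exponent changes. Fix $d\in[1,2]$ and set $\mathcal V(\rho)=\max(\rho,\rho^d)$. Let each road be a connected, locally finite metric graph, drawn in the plane at unit speed. Assume that its balls of radius $\rho$, for the graph distance, have a length comparable to $\mathcal V(\rho)$. Replace $c_\alpha|x-x'|^{-p}$ by the kernel $1/(\mathcal V(\rho)\rho^{2\alpha})$, where $\rho$ is the graph distance between $x$ and $x'$. Assume finally that the associated heat kernel has mass $1$ and is comparable to
$$\min\Big(\frac1{\mathcal V(s^{1/2\alpha})},\frac s{\mathcal V(\rho)\rho^{2\alpha}}\Big).$$
All the constants are uniform over the roads. These are the usual bounds for such kernels, see \cite{CKW}. A square grid with free turns corresponds to $d=2$.

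\begin{thm}
For these networks, Theorems \ref{t1} and \ref{t2} hold with $1/(1+2\alpha)$ replaced by $q=d/(d+2\alpha)$.
\end{thm}
\pf Replace arcs by balls of the graph. The integral of $\min(1,\rho^2/\ell^2)$ against the jump kernel is still at most $C\ell^{-2\alpha}$. This gives \eqref{cut}, \eqref{gaf} and the bound on $J_{\ell,\ell'}$. The assumptions on the heat kernel give \eqref{ultra}, \eqref{in} and Lemma \ref{har}, as well as \eqref{jump} with $p=d+2\alpha$. Apart from this, the geometry of the roads entered only through the following counts.

In \eqref{cover}, we now need $C\sigma(B(X,2\rho))/\rho^d$ balls of radius $\rho\ge1$. In Lemma \ref{dec}, the support after the longest jump therefore lies in $t^C\ell^{2-d}$ balls of radius $t^CR$. Each of them is covered by $t^C(R/\ell')^d$ balls of radius $\rho'$. So $T_\omega\un_i$ charges at most
$$t^C\ell^{2-d}R^d\ell'^{\,2-d}\le t^CV_\omega^d$$
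squares, since $d\ge1$. In Lemma \ref{frac} the exponent of $V$ becomes $d(1-\vartheta)-2\alpha\vartheta$, which is nonpositive for $\vartheta\ge q$. In Step 2 we use a ball of radius $R=e^{\lambda_0t/p}$. It is covered by $CR^d$ unit balls and has length at least $cR^d=ce^{q\lambda_0t}$, so \eqref{col} holds. In Step 5 we replace $R/\ln^2R$ by $R^d/\ln^2R$, and we take $R$ close to $e^{\Lambda t/p}$. \fin

\section{The Poisson network}\label{s6}
We return to \eqref{sys}. The number of lines meeting a convex set of perimeter $\mathcal P$ is a Poisson variable with mean $\tau\mathcal P/\pi$. The lines cut the plane into bounded convex cells. We set
$$\Lambda(\rho)=1-\frac{j_0^2}{\rho^2},\qquad\rho_1=\Big(\frac{j_0^2qt}\tau\Big)^{1/3},\qquad\hbox{so that}\quad\frac{j_0^2qt}{\rho_1^2}=\tau\rho_1,\quad\Phi(t)=qt-3\tau\rho_1.$$

\subsection{Upper bounds}
Let $t$ be an integer, and let $\pi\rho_*^2$ be the largest area of a cell meeting $2\Sigma_0$. The Bossel-Daners inequality \cite{Dan} states that, for a given positive Robin coefficient, the first eigenvalue of a bounded Lipschitz domain is at least that of the disc with the same area. For the coefficient $\nu_*/2$ and the radius $\rho$, this eigenvalue is $\xi^2/\rho^2$, where $\xi\in(0,j_0)$ solves $2\xi J_1(\xi)=\nu_*\rho J_0(\xi)$. It decreases with $\rho$, and $\xi\ge j_0-C/\rho$. Each edge borders two cells. Summing over the cells, we get \eqref{poin} with $\beta=j_0^2/(\rho_*+C)^2$, for a large $C$. By Lemma \ref{spec}, whose proof does not use \eqref{reg},
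\begin{equation}\label{lam}
\lambda_0^+\le1-\frac{j_0^2}{(\rho_*+C)^2}+\frac Ct.
\end{equation}

Suppose that a cell meeting $2\Sigma_0$ has a diameter larger than $t^2$. It contains a segment of length $t^2/2$ in $3\Sigma_0$, whose ends are within distance $1$ of two points $i,i'\in\Z^2$. Then no line cuts the middle third of $[i,i']$ at an angle larger than $\pi/4$. Summing over $i$ and $i'$, we see that this has probability at most $t^Ce^{-ct^2}$. Let $\mathcal A$ be the event that there is no such cell.

\begin{lm}\label{cell}
Let $k=\lceil t^{1/9}\rceil$. For $\rho\ge0$ we have $\PP(\mathcal A,\ \rho_*\ge\rho)\le t^{Ck}e^{-2\tau\rho(1-C/k^2)}$.
\end{lm}
\pf We may assume $\rho\ge1$. By a theorem of Sas \cite{Sas}, a plane convex body contains a convex polygon with at most $k$ vertices that takes up at least the fraction $\frac k{2\pi}\sin\frac{2\pi}k$ of its area. Let $\Pi$ be such a polygon in the largest cell, with vertices $Y_1,\dots,Y_k$, possibly repeated. By the isoperimetric inequality, its perimeter is at least $2\pi\rho(1-C/k^2)$.

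Let $\delta=k^{-2}$, and choose any points $X_n$ in the interior of $(1-\delta)Y_n+\delta\Pi$. Their convex hull meets no line. If $h$ is the support function of $\Pi$, that of the hull is at least $(1-\delta)h(e)-\delta h(-e)$. By Cauchy's formula, the hull has perimeter at least $\mathcal P:=2\pi\rho(1-C/k^2)$, with a larger $C$. So the set of $k$-tuples of $3\Sigma_0$ whose hull meets no line and has perimeter at least $\mathcal P$ has a measure at least $(\delta^2|\Pi|)^k\ge t^{-k}$. The expectation of this measure is at most $|3\Sigma_0|^ke^{-\tau\mathcal P/\pi}$. Markov's inequality ends the proof. \fin

Split the expectation defining $Z(qt)$ according to the integer part of $\rho_*$. By \eqref{lam} and Lemma \ref{cell}, with $\tau'=\tau(1-C/k^2)$,
$$Z(qt)\le1+t^{Ck}e^{qt}\max_{\rho>0}\exp\Big(-2\tau'\rho-\frac{j_0^2qt}{\rho^2}\Big)\le\exp\big(\Phi(t)+Ct^{1/9}\ln t\big).$$
By the Borel-Cantelli lemma, $P(t)\le t^2\,\E P(t)$ for all large integers $t$, almost surely. With \eqref{up}, this proves the upper bound in Point 1 of Theorem \ref{t3}. The statement about $R_+$ follows, since the average in question is at most $P(t)/\pi R_+^2$.

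For Point 3, let $|i|\ge e^{qt}$ and $\ell=|i|/t^3$. The operator $J_{\ell,\infty}$ maps $L^1$ to $L^\infty$ with a norm at most $C\ell^{-p}$. By \eqref{duh} and \eqref{gaf},
$$\int_{Q_i}v(t,X)dX\le Cm(Q_0)\Big(e^{Ct-t^3/2}+te^t\big(t^3/|i|\big)^p\Big).$$
This is less than $\theta$ when $|i|\ge t^Ce^{qt}$.

\subsection{Clearings}
Choose a unit normal $e$ to each line $\cL$. We call $z\in\cL$ a \emph{$\rho$-clearing} if no other line meets $B(z+\rho e,\rho+6)$. The radius $\rho$ is always large.

\begin{lm}\label{count}
Add a fixed line to the process, and take on it $n\ge2$ points spaced by $\rho^3$. Let $\varpi=e^{-2\tau(\rho+6)}$. The probability that fewer than $n\varpi/2$ of these points are $\rho$-clearings is at most $C\big(\frac1{n\varpi}+\frac{\ln n}n\big)$.
\end{lm}
\pf Each point is a clearing with probability $\varpi$. The lines that meet both discs attached to two points at distance $h\rho^3$ have intensity at most $C/h\rho$. So the covariance of the two events is at most $C\varpi^2/h$, and Chebyshev's inequality applies. \fin

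We will apply this lemma to all the lines of the process that meet a given disc $B(X,r_0)$, the points being placed from the projection of $X$ on the line. By the Mecke formula \cite[Chapter 4]{LP}, the mean number of these lines for which the conclusion fails is at most $2\tau r_0$ times the above bound.

\begin{lm}\label{grow}
Let $z\in\cL$ be a $\rho$-clearing, and $\e\in(0,1]$. If $W(s_0)\ge\e$ on the unit arc of $\cL$ centred at $z$, then
$$W(s)\ge c\rho^{-4}\ \hbox{ on }B(z,2),\quad\hbox{for all }s\ge s_0+2+\frac{\ln(1/\e)}{\Lambda(\rho)}.$$
\end{lm}
\pf Let $s_1=s-s_0-2$. Decreasing $\e$, we may assume that $\e e^{\Lambda(\rho)s_1}=1$. Let $B=B(z+\rho e,\rho)$, which contains no road, and $B'=B\cap B(z,2)$. Only $\cL$ meets $B(z,6)$, so Lemma \ref{har} gives $v(s_0+1)\ge c\e$ on $B'$. Let $\Delta_B$ be the Dirichlet Laplacian in $B$ and $h(s')=c\e e^{s'(\Delta_B+1)}\un_{B'}$. We have $\|h(s')\|_\infty\le C\e e^{\Lambda(\rho)s'}$, and the integral of this bound over $[0,s_1]$ is bounded. For a small $c$, the function $h\exp(-C\int_0^{s'}\|h\|_\infty)$ is a subsolution in $B$. So $v(s-1)\ge ch(s_1)$.

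The first eigenfunction of $B$, normalised in $L^2$, has an integral at least $c\rho^{-2}$ over $B'$. By the spectral theorem, $\int_{B'}h(s_1)\ge c\rho^{-4}$. We apply Lemma \ref{har} once more. \fin

\begin{lm}\label{hair}
Let $\theta\in(0,1)$. There is an almost surely finite $T_\theta$ such that, for all $\e\in(0,1]$, the solution starting from $\e\un_0$ satisfies $\int_{Q_0}v(s)dX\ge\theta$ for $s\ge2\ln(1/\e)+T_\theta$.
\end{lm}
\pf By Lemma \ref{count}, there is almost surely a disc $B$ of radius $2j_0$ that meets no road. Let $\psi$ be its first Dirichlet eigenfunction, with maximum $1$. Its eigenvalue is $1/4$. Choose $\delta$ such that $f(v)\ge3v/4$ on $[0,\delta]$. By Lemma \ref{har} and comparison in $B$,
$$v(s+1)\ge\min(c\e e^{s/2},\delta)\psi,$$
with a random $c>0$. The solution starting from $\delta\psi$ stays above its datum, so it increases to a steady state $U$. It suffices to prove that $U=1$ in the field.

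By the same comparison, every nonzero steady state is above $\delta\psi$, hence above $U$. So $U$ is the smallest nonzero steady state. In particular it does not depend on $B$, and it is a stationary random function. It is positive by Lemma \ref{har}, and it is invariant under the symmetric positive semigroup generated by $L+af(U)/U$. By Schur's test, this semigroup is a contraction of $L^2$. Thus $\int\chi^2f(U)/U\,dX\le\cE(\chi)$ for a cutoff $\chi$ of any size $\ell$. Taking expectations and using \eqref{cut}, we get
$$\E\int_{Q_0}\frac{f(U)}UdX\le C\ell^{-2\alpha}\quad\hbox{for all large }\ell.$$
So $f(U)=0$, that is, $U=1$ in the field. \fin

\subsection{Lower bounds, end of the proof of Theorem \ref{t3}}
Let $\cL$ be the line closest to the origin. By Lemma \ref{har} and \eqref{jump}, there is a random $c>0$ such that, for all large $R$,
\begin{equation}\label{first}
W(2)\ge cR^{-p}\quad\hbox{on the part of the road $\cL$ that lies in }B(0,3R).
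\end{equation}

\noindent{\bf 1. The population.} Take $R=t^{-1}e^{q\Lambda(\rho_1)t}$ and $n=\lfloor R/\rho_1^3\rfloor$. The bound of Lemma \ref{count} is summable over the integers $t$. Almost surely, for large $t$, the line $\cL$ thus carries at least $t^{-C}Re^{-2\tau\rho_1}$ clearings of radius $\rho_1$ in $B(0,2R)$, at mutual distances at least $\rho_1^3$. By \eqref{first} and Lemma \ref{grow}, each of them holds a mass at least $c\rho_1^{-4}$ at all times after $t$. Hence
$$\ln P(t)\ge q\Lambda(\rho_1)t-2\tau\rho_1-C\ln t=\Phi(t)-C\ln t.$$
This completes Point 1.

\medskip\noindent{\bf 2. The front.} Let $R=\exp(\frac12\Phi(t)-C_1t^{1/9})$, with $C_1$ large. We show that, for each $\theta<1$,
\begin{equation}\label{goal}
\inf_{|i|\le R}\PP\Big(\int_{Q_i}v(t)dX\ge\theta\Big)\to1.
\end{equation}
As $v\le1$, the average of $1-v(t)$ over $B(0,R_-(t))$ will then tend to $0$ in mean, which gives Point 2.

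Fix $\delta>0$ and set $\rho_2=t^{1/9}$. We can choose $r_0$, and then $D$, such that for large $t$ and every $|i|\le R$ the following holds with probability at least $1-\delta$.
\begin{itemize}
\item There is a line $\cL_0$ meeting $B(0,r_0)$, within an angle $\pi/8$ of the horizontal. There is a line $\cL_1$ meeting $B(i,r_0)$, within an angle $\pi/8$ of the vertical. They cross at a point $Y$, and necessarily $|Y|\le CR$.
\item Each of the discs $B(0,3r_0+6)$, $B(i,3r_0+6)$ and $B(Y,3)$ meets at most $D$ lines.
\item For $h=1,2$, the line $\cL_1$ carries a $\rho_h$-clearing $z_h$ with $|z_h-i|\le t^2e^{2\tau\rho_h}$.
\end{itemize}
For the disc $B(Y,3)$ we use the Mecke formula for pairs of lines: the mean number of pairs $(\cL_0,\cL_1)$ that violate the condition is at most $(2\tau r_0)^2$ times the probability that a fixed disc of radius $3$ meets more than $D-2$ lines. The last item is Lemma \ref{count} with $n=\lceil\rho_he^{2\tau\rho_h}\rceil$.

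We now follow the route $0\to Y\to z_1\to z_2\to i$. By Lemma \ref{har}, $W(1)\ge c$ on $B(0,r_0+2)$. By \eqref{jump} along $\cL_0$ and Lemma \ref{har}, $W(3)\ge cR^{-p}$ on $B(Y,1)$. By \eqref{jump} along $\cL_1$, $W(4)\ge cR^{-2p}$ on this road near $z_1$. Lemma \ref{grow} then gives $W\ge c\rho_1^{-4}$ near $z_1$ at the time
$$t_1=\frac{2p\ln R}{\Lambda(\rho_1)}+O(1)\le t-2p\tau\rho_1-2pC_1t^{1/9}+O(1).$$
Here we have used $2p\ln R=t-3p\tau\rho_1-2pC_1t^{1/9}$ and $j_0^2t/\rho_1^2=p\tau\rho_1$. One time unit later, $W\ge t^{-C}e^{-2p\tau\rho_1}$ on the road near $z_2$. By Lemma \ref{grow} again, $W\ge c\rho_2^{-4}$ near $z_2$ at the time
$$t_2=t_1+\frac{2p\tau\rho_1}{\Lambda(\rho_2)}+O(\ln t)\le t-(2pC_1-C)t^{1/9},$$
because $\rho_1/\rho_2^2\le Ct^{1/9}$. A last jump and Lemma \ref{har} give $W(t_2+2)\ge e^{-Ct^{1/9}}\un_i$. The constants in front of $t^{1/9}$ do not depend on $\delta$ or $\theta$. If $C_1$ is large, the time left exceeds $2Ct^{1/9}+t^{1/9}$. By Lemma \ref{hair}, translated to $Q_i$, the probability in \eqref{goal} is at least $1-\delta-\PP(T_\theta>t^{1/9})$. This proves \eqref{goal}.

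\medskip\noindent{\bf 3. The farthest colony.} Take $\rho=\sqrt t$ and $R=e^{q(t-C_2\ln t)}$. By Lemma \ref{count} and the Borel-Cantelli lemma, for all large integers $t$, the line $\cL$ carries a $\rho$-clearing $z$ with $R\le|z|\le2R$. By \eqref{first} and Lemma \ref{grow}, $v\ge ct^{-2}$ on $B(z,2)$ from the time $t-C_2\ln t+O(1)$ on.

Fix $\theta'\in(\theta,1)$ and $\beta>0$ such that $f(v)\ge\beta v$ on $[0,\theta']$. Let $B\subset B(z+\rho e,\rho)$ be a disc tangent to $\cL$ at $z$, and $\psi$ its first Dirichlet eigenfunction, with maximum $1$. We fix the radius of $B$ so large that the eigenvalue is at most $\beta/2$ and that $\theta'\psi\ge\theta$ on some square $Q_i$. One time unit later, $v\ge ct^{-2}\psi$ by comparison with the heat equation in $B$. Since $\min(ct^{-2}e^{\beta s/2},\theta')\psi$ is a subsolution, $v\ge\theta$ on $Q_i$ at all times after $t$, provided that $C_2>4/\beta$. This proves Point 3. \fin

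\end{document}
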